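\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\trdeg}{tr\,deg}
\renewcommand\H{\operatorname{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ga{\mathbb{G}_{\mathrm a}}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
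\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\aalpha{\boldsymbol{\alpha}}

\begin{document}

\title[Essential $p$-dimension in characteristic $p$]{On the essential $p$-dimension\\of group schemes in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tossici and Vistoli proved that a group scheme $G$ of finite type over a field of characteristic $p>0$ has essential $p$-dimension at least $\dim\Lie G-\dim G$. For every affine $G$ we add to this bound a nonnegative term, read off from the action of $G$ on a flag variety, and we prove that the new bound differs from the true value by at most $1$. It is exact for all group schemes of height at most $1$, and it becomes exact for every $G$ after taking a product with $\aalpha_p$. We give applications to Frobenius kernels and to abelian varieties.
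\end{abstract}

\maketitle

\section{Introduction}

Essential dimension, which goes back to Buhler and Reichstein (\cite{BR}), counts the parameters needed to define a torsor. Its variant at a prime $p$ is known in many cases when the characteristic is different from $p$. Karpenko and Merkurjev computed it for finite groups (\cite{KM2}). Gu, Ofek and Yu have recently completed the computation for split simple groups, and conjectured a formula for reductive groups (\cite{GOY}).

In characteristic $p$, Tossici and Vistoli proved the lower bound $\dim\Lie G-\dim G$ for every group scheme $G$ of finite type (\cite[Theorem~1.2]{TV}), and the upper bound $n$ for trigonalizable group schemes of order $p^n$ (\cite[Theorem~1.4]{TV}). Later work deals with special classes: groups of multiplicative type and related groups (L\"otscher, MacDonald, Meyer and Reichstein, \cite{LMMR}), finite \'etale groups (Reichstein and Vistoli, \cite{RV}), finite group schemes of essential dimension one (Fakhruddin, \cite{Fa}), and simple algebras (Baek, \cite{Ba}). The lower bound of \cite{TV} can be far from the truth; for instance it vanishes for all smooth groups. In this paper we find the missing term, for all affine group schemes over all fields of characteristic $p$.

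Let $k$ be a field of characteristic $p>0$. Group schemes are of finite type, and torsors are taken in the fppf topology. We write $\cB G$ for the classifying stack of $G$ and $G_r$ for the kernel of the $r$-th relative Frobenius, and we put
\[
\delta(G)=\dim_k\Lie G-\dim G.
\]
We say that $G$ has \emph{height at most $1$} if $G=G_1$, and that $G$ is \emph{trigonalizable} if it embeds in a group of upper triangular matrices. If $\xi$ is a $G$-torsor over an extension $K$ of $k$, then $\ed_k\xi$ is the least transcendence degree over $k$ of an intermediate field to which $\xi$ descends. A field is \emph{$p$-closed} if all its finite extensions have $p$-power degree. The supremum of $\ed_k\xi$ over all $K$ and $\xi$ is $\ed_kG$. Restricting to $p$-closed $K$ gives the \emph{essential $p$-dimension} $\ed_k(G;p)\le\ed_kG$; this is equivalent to the definition in \cite{TV}.

Suppose that $G$ is affine, and embed it in a group $\Gamma$ which is a product of general linear groups and copies of $\ga$, for example in $\GL_n$. Let $B\subseteq\Gamma$ be the product of the upper triangular subgroups and of the copies of $\ga$, and let $F=\Gamma/B$ be the flag variety. By a \emph{$G$-subvariety} of a $G$-scheme we mean a $G$-stable closed subscheme $Z$ such that the stack $[Z/G]$ is reduced and irreducible.

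\begin{definition}
A \emph{core} of $G$ is a $G$-subvariety $Y\subseteq F$ whose class in the Chow group $\CH(F)$ is not divisible by $p$, and which has the least dimension among such $G$-subvarieties. If $y$ is a geometric generic point of a core $Y$, we put
\[
\tau(G)=\dim\bigl(T_yY/(\Lie G)\cdot y\bigr)\ \ge 0.
\]
\end{definition}

Cores exist, because the class of $F$ is not divisible by $p$. Here is our main result. It shows in particular that $\tau(G)$ depends neither on the core nor on the embedding.

\begin{theorem}\label{main}
Let $G$ be an affine group scheme of finite type over a field $k$ of characteristic $p>0$. Then
\[
\delta(G)+\tau(G)\ \le\ \ed_k(G;p)\ \le\ \delta(G)+\tau(G)+1\ =\ \ed_k(G\times\aalpha_p;p).
\]
If $G$ has height at most $1$, then $\ed_k(G;p)=\dim_k\Lie G+\tau(G)$.
\end{theorem}

Both values occur: the lower one for $\mmu_p$, the upper one for $\ZZ/p\ZZ$. We do not have a general criterion to decide between them. However, the next result reduces the computation of $\ed_k(G;p)$ to the trigonalizable case with no error term. A dense open substack of $[Y/G]$ is a gerbe over an integral scheme (\cite[Tag~06RC]{Stacks}). We denote the function field of this scheme by $k_Y$, and we call the resulting gerbe over $k_Y$ the \emph{generic gerbe} of $Y$.

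\begin{theorem}\label{reduction}
Let $Y$ be a core of an affine group scheme $G$. Its generic gerbe has the form $\cB S$, for a trigonalizable group scheme $S$ over $k_Y$, and
\[
\ed_k(G;p)=\trdeg_kk_Y+\ed_{k_Y}(S;p).
\]
\end{theorem}

The other ingredient is an upper bound. In contrast with \cite[Theorem~1.4]{TV} it concerns only the essential $p$-dimension, but it does not involve the order of the group. For constant $p$-groups, the resulting inequality $\ed_k(S;p)\le1$ is due to Reichstein and Vistoli (\cite{RV}).

\begin{theorem}\label{upper}
If $S$ is a trigonalizable group scheme over $k$, then
\[
\ed_k(S\times\aalpha_p;p)\le\delta(S)+1.
\]
\end{theorem}

Cycles that are nonzero modulo $p$ were used by Karpenko and Merkurjev to compute canonical $p$-dimension (\cite{KM1}), and cores are an equivariant version of their idea. The closest result to Theorem~\ref{reduction} that we know is due to Haution (\cite{Ha}): in characteristic $0$, the number $\ed_k(G;p)+\dim G$ is the least dimension of a smooth projective generically free $G$-variety carrying an equivariant Chow class of degree prime to $p$. Here we work inside one fixed flag variety, we allow stabilizers, and we do not need resolution of singularities.

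Section~2 contains the proof of Theorem~\ref{reduction}, and Section~3 the proofs of Theorems~\ref{upper} and~\ref{main}. Section~4 has two applications. For a connected affine $G$ and large $r$ we show that $\ed_k(G_r;p)$ equals $\ed_k(G;p)+\dim G$ or is one less (Theorem~\ref{frob}). This gives many infinitesimal group schemes, not solvable and defined over algebraically closed fields, for which the bound of \cite{TV} is strict. We then consider abelian varieties, which were one of the motivations of \cite{TV}. Over an algebraically closed field, a nonzero abelian variety of $p$-rank $f$ has essential $p$-dimension $\max(1,f)$ (Theorem~\ref{abelian}).

\section{The proof of Theorem~\ref{reduction}}

A $p$-closed field $K$ is \emph{large} (\cite{CT}): the $K$-points of a smooth connected $K$-scheme are dense as soon as there is one. Equivalently, a $K$-scheme of finite type with a $K((s))$-point has a $K$-point (\cite[Proposition~1.1]{Pop}). A finite $K$-scheme of degree prime to $p$ has a $K$-point, and a subfield which is algebraically closed in $K$ is again $p$-closed. Every field has a \emph{$p$-closure}, that is, a $p$-closed extension which is a union of finite separable extensions of degree prime to $p$.

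Let $Q=G\backslash\Gamma$. This is a smooth geometrically integral variety, and
\[
\cB G=[Q/\Gamma],\qquad [F/G]=[Q/B].
\]
Let $\xi_0$ be the generic fiber of the $G$-torsor $\Gamma\to Q$, and let $K_0$ be a $p$-closure of $k(Q)$.

Let $\cX\to\cB G$ be a representable morphism of finite type. Following Duncan and Reichstein (\cite{DR}), we call $\cX$ \emph{weakly $p$-versal} if every $G$-torsor over a $p$-closed extension of $k$ lifts to $\cX$. We use the same term for a $G$-scheme $X$ when $\cX=[X/G]$. In this case the lifts of $\xi$ are the rational points of the twist ${}^\xi X$. The first lemma is standard.

\begin{lemma}\label{generic}
If $(\xi_0)_{K_0}$ lifts to $\cX$, then $\cX$ is weakly $p$-versal.
\end{lemma}

\begin{proof}
The lift spreads out to a morphism $Q'\to\cX$ over $\cB G$, where $Q'$ is finite \'etale of degree prime to $p$ over a dense open subscheme $Q^0\subseteq Q$. Let $\xi$ be a torsor over a $p$-closed field $K$. The fiber of $Q\to\cB G$ over $\xi$ is a $\Gamma$-torsor, so it is isomorphic to $\Gamma_K$. Since $K$ is infinite, its $K$-points are dense. Hence $\xi$ lifts to $Q^0$, and then to $Q'$.
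\end{proof}

Projective $G$-schemes will always be assumed to have a $G$-linearized ample line bundle. For such a scheme $X$ with an equivariant morphism $f\colon X\to F$, put
\[
X^\flat=[X/G]\times_{[F/G]}Q.
\]
This is a scheme, and a $B$-torsor over $[X/G]$. The map $Z\mapsto Z^\flat$ is a bijection from the $G$-subvarieties of $X$ to the $B$-stable integral closed subschemes of $X^\flat$. In particular $G$-subvarieties are equidimensional, and a strict inclusion between them lowers the dimension. The scheme-theoretic image $f(Z)$ of a $G$-subvariety is a $G$-subvariety. By flat base change $f_*[Z]=d\,[f(Z)]$, where $d$ is the degree of $Z^\flat\to f(Z)^\flat$, or $0$ if the dimension drops. Since $B$ is smooth and connected, components, normalizations and degrees of stacks over $[F/G]$ can likewise be computed after pulling back to $Q$.

\begin{lemma}\label{chow}
Let $X$ be a projective $G$-scheme and $f\colon X\to F$ an equivariant morphism. Then $X$ is weakly $p$-versal if and only if it contains a $G$-subvariety $Z$ such that $f_*[Z]\notin p\CH(F)$.
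\end{lemma}

\begin{proof}
Each character $\chi$ of $B$ defines a line bundle $L_\chi$ on $[F/G]$; we keep this notation for its pullbacks. If $c$ is a monomial in the classes $c_1(L_\chi)$ and $\xi$ is a torsor, then
\begin{equation}\label{degree}
\deg\bigl(c\cap[{}^\xi Z]\bigr)=\deg\bigl(c\cap f_*[Z]\bigr),
\end{equation}
as one sees over a field splitting $\xi$. These monomials span $\CH(F)$, and the intersection pairing on $\CH(F)$ is unimodular. So if $f_*[Z]\notin p\CH(F)$, every twist of $Z$ has a zero-cycle of degree prime to $p$, and $X$ is weakly $p$-versal.

For the converse we use two known facts.
\begin{enumerate}[\upshape(i)]
\item If $M\to N$ is a $B$-torsor, the pullback $\CH(N)\to\CH(M)$ is surjective, with kernel $\sum_\chi c_1(L_\chi)\cap\CH(N)$. This goes back to \cite{Gr}; it follows by factoring $M\to N$ into torsors under $\ga$ and $\gm$.
\item The Chow group of a $B$-scheme $M$ is generated by $B$-stable integral closed subschemes (\cite{Hi}, \cite{FMSS}).
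\end{enumerate}
We recall the proof of (ii), which works over any field. Choose a chain of normal subgroups $B_i$ from $1$ to $B$ with quotients $\ga$ or $\gm$. If $V\subseteq M$ is integral and $B_i$-stable, its translates form a flat family over $B_{i+1}/B_i$. The closure of this family in $\mathbb P^1\times M$ is $B_{i+1}$-stable. Its fiber over $\infty$ is rationally equivalent to $V$ and is $B_{i+1}$-stable. So are the reduced components of this fiber, because $B_{i+1}$ is geometrically integral.

Put $X_Q=[X/G]\times_{\cB G}Q$. The $\Gamma$-torsor $Q\times_{\cB G}Q\to Q$ has a section. Therefore
\[
X^\flat\times\Gamma\simeq X^\flat\times_{\cB G}Q,
\]
and this is a $B$-torsor over $X_Q$. Since $\Gamma$ is open in an affine space, (ii) shows that $\CH(X^\flat\times\Gamma)$ is generated by the classes $[Z^\flat\times\Gamma]$, where $Z$ runs through the $G$-subvarieties of $X$. These are the pullbacks of the classes $[Z_Q]$. By (i) and descending induction on the dimension of a cycle, $\CH(X_Q)$ is generated by the classes $c\cap[Z_Q]$.

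The generic fiber of $X_Q\to Q$ is ${}^{\xi_0}X$, so its Chow group is generated by the classes $c\cap[{}^{\xi_0}Z]$. If $X$ is weakly $p$-versal, one of these has degree prime to $p$, and we conclude by \eqref{degree}.
\end{proof}

\begin{lemma}\label{core}
The cores of $G$ are the weakly $p$-versal $G$-subvarieties of $F$ that are minimal for inclusion. A core $Y$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item The torsor $(\xi_0)_{K_0}$ lifts to the generic gerbe of $Y$. Hence every dense open substack of $[Y/G]$ is weakly $p$-versal.
\item The scheme $Y$ is generically smooth.
\item Let $X$ be a weakly $p$-versal projective $G$-scheme such that $[X/G]$ is integral and $\dim X=\dim Y$. Then every equivariant morphism $X\to Y$ induces a generically finite surjection $[X/G]\to[Y/G]$ of degree prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{chow}, a core $Y$ is weakly $p$-versal, and no $G$-subvariety of $F$ of smaller dimension is. Conversely, let $Y'$ be minimal for inclusion. Lemma~\ref{chow} gives $[Y']\notin p\CH(F)$. Applied to the projection $Y'\times Y\to Y$, it gives a weakly $p$-versal $G$-subvariety $Z\subseteq Y'\times Y$ with $\dim Z\le\dim Y$. The image of $Z$ in $Y'$ is weakly $p$-versal, so it is $Y'$. Thus $\dim Y'\le\dim Y$, and $Y'$ is a core.

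(a) Choose a lift of $(\xi_0)_{K_0}$ to $[Y/G]$. The reduced closure of its image is weakly $p$-versal by Lemma~\ref{generic}, so it is all of $[Y/G]$.

(b) The morphism $({}^{\xi_0}Y)_{K_0}\to[Y/G]$ is a limit of smooth morphisms, and its target is generically regular. So its source is regular, hence smooth, at the rational point given by (a). Smoothness can be checked after a flat base change. Hence the smooth locus of $[Y/G]\to\cB G$ is not empty, and therefore it is dense.

(c) Let $Z\subseteq X$ be given by Lemma~\ref{chow}. Its image is $Y$, by the definition of a core, and its degree over $Y$ is prime to $p$. Comparing dimensions gives $Z=X$.
\end{proof}

\begin{lemma}\label{neutral}
A gerbe of finite type over an extension $k'$ of $k$ which has a representable morphism to $\cB B$ is isomorphic to $\cB S$ for a subgroup scheme $S\subseteq B_{k'}$.
\end{lemma}

\begin{proof}
The gerbe is $[O/B_{k'}]$, where $O$ is a homogeneous space under $B_{k'}$. By a theorem of Rosenlicht, a homogeneous space under a split connected solvable group has a rational point (\cite[Theorem~15.11]{Bo}). Take for $S$ its stabilizer.
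\end{proof}

Fix a core $Y$, put $\cY=[Y/G]$, and let $\cG$ be the generic gerbe. Since $\cY\subseteq[Q/B]$, we have $\cG=\cB S$ with $S\subseteq B_{k_Y}$. For a field $K$, every morphism $\spec K\to\cG$ is flat, and so is its composite with $\cG\to\cY$.

The next proposition is the heart of the proof. The morphism $f$ in it is arbitrary, and need not be the projection. The induction is a variant of the going-down argument of Koll\'ar and Szab\'o (\cite[Appendix]{RY}).

\begin{proposition}\label{key}
Let $\cV$ be the total space of a vector bundle on a dense open substack of $\cY$. Let $\cX$ be an integral stack, finite \'etale of degree prime to $p$ over a dense open substack of $\cV$, and let $f\colon\cX\to\cY$ be a morphism over $\cB G$. Then for every $p$-closed field $K$ and every $\gamma\in\cG(K)$, the fiber $\cX_\gamma$ of $f$ has a smooth $K$-point. In particular $f$ is generically smooth.
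\end{proposition}

\begin{proof}
The morphism $f$ is representable, because $\cX\to\cB G$ is. We argue by induction on the rank of $\cV$. We are free to shrink $\cX$ and the base of $\cV$.

Suppose that the rank is $0$. Let $\cN$ be the normalization of $\cY$ in $\cX$, taken with respect to the given \'etale morphism. The closure of the graph of $f$ in $\cN\times_{\cB G}\cY$ has the form $[X/G]$, where $X$ is a projective $G$-scheme of the same dimension as $Y$. It contains $\cX$ as a dense open substack, and $\cX$ is weakly $p$-versal by Lemma~\ref{core}(a). By Lemma~\ref{core}(c), the second projection $[X/G]\to\cY$ is generically finite of degree prime to $p$. So $f$ is finite \'etale of degree prime to $p$ over a dense open substack of $\cY$, and the assertion follows.

Suppose that the rank is positive. Every representation of the trigonalizable group $S$ has a stable complete flag. After shrinking the base we may therefore assume that $\cV$ is regular and has a subbundle $\cV'$ of corank $1$. Let $\cN$ be the normalization of $\cV$ in $\cX$. The degree of $\cN\to\cV$ is the sum, over the components of the inverse image of $\cV'$, of the ramification index times the degree over $\cV'$. Hence some reduced component $\cD$ has degree prime to $p$ over $\cV'$, and in particular is generically \'etale over $\cV'$.

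Since $\cN$ is normal and $\cY\to\cB G$ is proper and representable, $f$ extends to a neighborhood of the generic point of $\cD$. Replace $\cN$ by such a neighborhood, chosen so that $\cD$ is a Cartier divisor in $\cN$ and is finite \'etale over a dense open substack of $\cV'$. By induction $\cD_\gamma$ has a smooth $K$-point $x$.

As $\gamma$ is flat, $\cD_\gamma$ is a Cartier divisor in $\cN_\gamma$. So $\cN_\gamma$ is smooth at $x$. Flatness also shows that $(\cX\cap\cN)_\gamma$ is dense in $\cN_\gamma$. Since $K$ is large, this open subset has a smooth $K$-point.

The last statement follows, again from the flatness of $\gamma$.
\end{proof}

\begin{corollary}\label{onto}
Let $\cZ\to\cY$ be representable and of finite type, with $\cZ$ weakly $p$-versal. Then every point of $\cG$ with values in a $p$-closed field lifts to $\cZ$. Moreover there is a morphism $X\to\cZ$ from an integral $k$-scheme of finite type such that $X\to\cY$ is generically smooth.
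\end{corollary}

\begin{proof}
Choose an embedding $G\subseteq\GL_n$, and let $\cV=[(Y\times\mathrm M_n)/G]$, where $\mathrm M_n$ is the space of $n\times n$ matrices. Its dense open substack $[(Y\times\GL_n)/G]$ is an integral scheme. The $G$-torsor at the generic point of this scheme lifts to $\cZ$ over a finite separable extension of degree prime to $p$. Spread the lift out to a morphism $X\to\cZ$ over $\cB G$, and apply Proposition~\ref{key} to the composite $X\to\cY$.
\end{proof}

We can now prove the formula of Theorem~\ref{reduction}. Put $t=\trdeg_kk_Y$.

A lift of $(\xi_0)_{K_0}$ to $\cG$ consists of an embedding $k_Y\subseteq K_0$ and an $S$-torsor over $K_0$. This torsor descends to a finitely generated extension of $k_Y$ of transcendence degree at most $\ed_{k_Y}(S;p)$. Spreading out, we get a morphism $Z\to\cB G$ from a $k$-scheme of finite type and of dimension at most $t+\ed_{k_Y}(S;p)$, to which $(\xi_0)_{K_0}$ lifts. By Lemma~\ref{generic},
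\[
\ed_k(G;p)\le t+\ed_{k_Y}(S;p).
\]

Conversely, $(\xi_0)_{K_0}$ descends to a subfield $K_1\subseteq K_0$ with $\trdeg_kK_1\le\ed_k(G;p)$. We may take $K_1$ algebraically closed in $K_0$. Then $K_1$ is $p$-closed, so the descended torsor lifts to $\cY$. Spreading out, we get a morphism $Z\to\cY$, where $Z$ is an integral $k$-scheme of finite type and $\dim Z\le\ed_k(G;p)$. By Lemma~\ref{generic}, $Z$ is weakly $p$-versal.

By Corollary~\ref{onto}, every $S$-torsor over a $p$-closed extension of $k_Y$ lifts to $Z\times_\cY\cG$. This is a nonempty scheme of finite type over $k_Y$ with function field $k(Z)$, so its dimension is $\dim Z-t$. Hence $\ed_{k_Y}(S;p)\le\ed_k(G;p)-t$, and the theorem is proved.

\section{The proofs of Theorems~\ref{upper} and~\ref{main}}

As in \cite[Section~3]{TV}, we lift torsors along a central series. Each step of that argument may cost a parameter. Over a field of Laurent series we will instead perturb a parameter that is already present.

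Let $K$ be a $p$-closed extension of $k$, and let $E=K((s))$, with its $s$-adic absolute value. For a torsor $\xi$ over $K$ under a group scheme $H$ we have
\begin{equation}\label{laurent}
\ed_k\xi=\ed_k\xi_E.
\end{equation}
Indeed, suppose that $\xi_E$ lifts along a morphism $Z\to\cB H$, with $Z$ of finite type over $k$. Then the fiber over $\xi$ has an $E$-point, and hence a $K$-point.

\begin{definition}
A \emph{chart} of dimension $n$ for an $H$-torsor $\xi$ over $E$ is a quadruple $(Z,P,\eta,z)$, where
\begin{enumerate}[\upshape(a)]
\item $Z$ is an integral affine $k$-scheme of finite type and of dimension $n$;
\item $P\to Z$ is an $H$-torsor whose total space is smooth over $k$;
\item $\eta$ is an invertible function on $Z$;
\item $z\in Z(E)$ satisfies $z^*P\simeq\xi$ and $|\eta(z)|<1$.
\end{enumerate}
\end{definition}

Condition (b) says that $Z\to\cB H$ is smooth. A chart of dimension $n$ shows that $\ed_k\xi\le n$, and its product with $\mathbb A^1$ is a chart of dimension $n+1$.

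The fiber $I$ of $Z\to\cB H$ over $\xi$ is a form of $P_E$. It is smooth over $E$ and flat over $Z_E$, and $z$ lifts to $I(E)$. By the implicit function theorem, the $E$-points of a dense open subscheme of $I$ are $s$-adically dense in $I(E)$. So we may replace $Z$ by any dense affine open subscheme, at the price of moving $z$ slightly.

\begin{lemma}\label{descent}
Let $H$ be unipotent, and let $q>1$ be a power of $p$. Suppose that $\xi$ has a chart of dimension $\delta(H)+1$. Then it has a chart $(Z,P,\eta,z)$ of the same dimension with a function $b\in\cO(Z)$ such that
\begin{equation}\label{good}
b(z)\in E^q,\quad\text{and the pullback of $db$ to $P$ vanishes nowhere.}
\end{equation}
\end{lemma}

\begin{proof}
Start with any chart $(Z,P,\eta,z)$ of dimension $\delta(H)+1$. Let $L=k(Z)$, and let $R$ be the ring of functions on the generic fiber $P_L$. By descent, the $H$-invariant $k$-derivations of $R$ form an $L$-vector space of dimension $\dim P=\dim Z+\dim H$, closed under $p$-th powers. They preserve $L$. Those that vanish on $L$ form the Lie algebra $\mathfrak h$ of a twisted form of $H$. Therefore the restrictions to $L$ form a subspace $\mathfrak f\subseteq\Der_kL$ of dimension $\dim Z-\delta(H)=1$, closed under $p$-th powers.

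Choose $u\in L$ and $\partial\in\mathfrak f$ with $\partial u=1$. Then $\partial^p\in\mathfrak f$ kills $u$, so $\partial^p=0$. Lift $\partial$ to an invariant derivation $D$ of $R$, and put $\theta=D^p\in\mathfrak h$. The operator $\theta$ commutes with $D$ and with $L$, so Jacobson's formula gives
\[
(D+u^{p-1}\theta)^p=\theta+u^{p(p-1)}\theta^p+(p-1)!\,\theta=u^{p(p-1)}\theta^p.
\]
Since $H$ is unipotent, $\theta$ is nilpotent. After replacing $D$ by $D+u^{p-1}D^p$ finitely many times we get $D^p=0$. Then
\[
R=\bigoplus_{i=0}^{p-1}u^i\ker D=\ker D\otimes_{L_1}L,\qquad\text{where } L_1=\ker\partial.
\]
So $P_L$ descends to the subfield $L_1$, over which $L$ is purely inseparable of degree $p$. By faithfully flat descent, the new torsor also spreads out to one with smooth total space.

Repeating the construction, we descend $P_L$ to a subfield $L'\supseteq k$ such that $L/L'$ is purely inseparable of degree $q$. Every $L'$-derivation of $L$ lifts to an invariant derivation of $R$, so $\dim_L\Der_{L'}L\le1$. It follows that $L=L'(w)$ for some $w$, and that $b=w^q$ lies in $L'$.

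After shrinking $Z$ we have $Z=\{w^q=b\}\subseteq Z'\times\mathbb A^1$, where $Z'$ is an affine model of $L'$, and $P$ is the pullback of a torsor $P'\to Z'$. Since $P=\{w^q=b\}\subseteq P'\times\mathbb A^1$ is smooth, $P'$ is smooth and $db$ vanishes nowhere on $P'$. If $z'$ is the image of $z$, then $b(z')=w(z)^q$. The chart $(Z',P',\eta^q,z')$ has the required property.
\end{proof}

\begin{lemma}\label{lift}
Let $1\to C\to G\to H\to1$ be a central extension of group schemes, where $C\subseteq\ga$ is the kernel of a monic additive polynomial $\varphi$ of degree $q>1$. Let $\xi$ be a $G$-torsor over $E$. If the $H$-torsor $\xi/C$ has a chart with a function $b$ satisfying \eqref{good}, then $\xi$ has a chart of the same dimension.
\end{lemma}

\begin{proof}
Let $(Z,P,\eta,z)$ be the chart. The sequence $0\to C\to\ga\xrightarrow{\varphi}\ga\to0$ shows that, on an affine scheme, $\H^2(-,C)$ vanishes and every $C$-torsor is given by an equation $\varphi(v)=h$. In particular $P$ lifts to a $G$-torsor $P_0\to Z$. For $N\ge1$, let $P_N$ be the twist of $P_0$ by the $C$-torsor $\varphi(v)=b\eta^{-qN}$.

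Let $I$ be the scheme of isomorphisms from $\xi/C$ to $P$ over $Z_E$, and choose $x_0\in I(E)$ above $z$. Let $J_N$ be the scheme of isomorphisms from $\xi$ to $P_N$; it is a $C$-torsor over $I$. On an affine neighborhood of $x_0$ the torsor $J_0$ has an equation $\varphi(v)=h$. Then, for $N\ge1$, the torsor $J_N$ has the equation $\varphi(v)=h+b\eta^{-qN}$. Write $\varphi(v)=v^q+\sum_{p^i<q}a_iv^{p^i}$ and substitute $v=\eta^{-N}w$. The equation becomes
\begin{equation}\label{hensel}
b-w^q+\eta^{qN}h-\sum_{p^i<q}a_i\,\eta^{N(q-p^i)}w^{p^i}=0.
\end{equation}

Give $w$ the value in $E$ for which $w^q=b(z)$. As $db\ne0$ at $x_0$, the function $x=b-b(z)$ is part of a system of analytic coordinates on $I$ centered at $x_0$. Set the other coordinates equal to $0$. Then $\eta$ and $h$ become convergent power series in $x$ on a small closed disc, on which the Gauss norm of $\eta$ is less than $1$. So \eqref{hensel} takes the form $x+g_N(x)=0$, where the Gauss norm of $g_N$ tends to $0$ as $N\to\infty$. By Hensel's lemma, for large $N$ this equation has a simple root in the disc.

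We obtain a smooth $E$-point of $J_N$. Its image $z'\in Z(E)$ satisfies $z'^*P_N\simeq\xi$ and $|\eta(z')|<1$. Now $J_N\to\spec E$ is a flat base change of the morphism $Z\to\cB G$ defined by $P_N$. Hence this morphism is smooth on an affine neighborhood $Z'$ of the image of $z'$, and $(Z',P_N,\eta,z')$ is a chart for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We first show that every torsor $\xi$ over $E$ under a unipotent group scheme $U$ has a chart of dimension $\delta(U)+1$. We use induction on the length of a central series whose quotients are subgroup schemes of $\ga$. If $U$ is trivial, take $Z=P=\gm$, with $\eta$ the coordinate and $z=s$.

Otherwise let $C\subseteq\ga$ be the first nontrivial term of the series, and put $H=U/C$. We have $\delta(H)\le\delta(U)$. To see this, note that the projection of an $H$-torsor with smooth total space has a differential of corank $\delta(H)$, and similarly for $U$. Then embed $U$ in $\GL_n$ and consider the factorization $\GL_n\to\GL_n/C\to\GL_n/U$. So it suffices to find a chart of dimension $\delta(H)+1$ for $\xi$.

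By induction $\xi/C$ has such a chart $(Z,P,\eta,z)$. If $C$ is finite, we apply Lemmas~\ref{descent} and~\ref{lift}. If $C=\ga$, then $P$ lifts to a $U$-torsor, because $Z$ is affine. The total space of the lift is smooth over $P$, and its fiber at $z$ is isomorphic to $\xi$ because $\H^1(E,\ga)=0$. This completes the induction.

Now apply Lemmas~\ref{descent} and~\ref{lift} once more, to the extension $U\times\aalpha_p\to U$. Every $(U\times\aalpha_p)$-torsor over $E$ has a chart of dimension $\delta(U)+1$. By \eqref{laurent}, the theorem holds for unipotent group schemes over any field of characteristic $p$.

In general $S$ lies in a triangular group $B$, and is an extension of a diagonalizable group $D$ by a unipotent group $U$. The extension splits over $\bar k$ (\cite[IV, \S2, 3.5]{DG}), so $\delta(S)=\delta(U)+\delta(D)$. The group $D$ is the product of a split torus, a finite group of order prime to $p$, and $\delta(D)$ groups of the form $\mmu_{p^n}$. Torsors over $K$ under the first two factors are trivial.

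Let $\xi$ be an $(S\times\aalpha_p)$-torsor over $K$. The induced $D$-torsor descends to a subfield $k'\subseteq K$ with $\trdeg_kk'\le\delta(D)$. By Lemma~\ref{neutral}, the gerbe of its liftings $\cB S\times_{\cB D}\spec k'$ is $\cB U'$, for a form $U'$ of $U$ over $k'$. Thus $\xi$ comes from a $(U'\times\aalpha_p)$-torsor over $K$. By the unipotent case,
\[
\ed_k\xi\le\delta(D)+\delta(U)+1=\delta(S)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be a core, $\cB S$ its generic gerbe, and $t=\trdeg_kk_Y$. Then $\dim Y-\dim G=t-\dim S$, and $S$ is a form of the stabilizer of a geometric generic point of $Y$. Since $Y$ is generically smooth,
\[
\tau(G)=\dim Y-\dim\Lie G+\dim\Lie S.
\]
Hence $t+\delta(S)=\delta(G)+\tau(G)$. The lower bound of \cite[Theorem~1.2]{TV}, applied to $S$ and to $S\times\aalpha_p$, together with Theorem~\ref{upper}, gives
\[
\delta(S)\le\ed_{k_Y}(S;p)\le\ed_{k_Y}(S\times\aalpha_p;p)=\delta(S)+1.
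\]
For the embedding $G\times\aalpha_p\subseteq\Gamma\times\ga$ the flag variety is still $F$, and $\aalpha_p$ acts trivially on it. So $Y$ is a core of $G\times\aalpha_p$, with generic gerbe $\cB(S\times\aalpha_p)$. Adding $t$ to the last display and applying Theorem~\ref{reduction} to $G$ and to $G\times\aalpha_p$, we get the first assertion.

If $G$ has height at most $1$, so does $S$. Then $S$ has order $p^{\delta(S)}$, and $\ed_{k_Y}S\le\delta(S)$ by \cite[Theorem~1.4]{TV}. This gives the second assertion.
\end{proof}

\section{The essential dimension of Frobenius kernels and abelian varieties}

The lower bound of \cite{TV} is obtained from the case $r=1$ of the inequality
\begin{equation}\label{subgroup}
\ed_k(G_r;p)\le\ed_k(G;p)+\dim G
\end{equation}
(\cite[Lemma~2.1]{TV}). For connected groups and large $r$, this inequality loses at most $1$.

\begin{theorem}\label{frob}
Let $G$ be a connected affine group scheme over $k$. For all sufficiently large $r$ we have $\tau(G_r)=\tau(G)$. Consequently
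\[
\ed_k(G_r\times\aalpha_p;p)=\ed_k(G\times\aalpha_p;p)+\dim G
\]
and
\[
\ed_k(G_r;p)\ge\ed_k(G;p)+\dim G-1.
\]
\end{theorem}

\begin{proof}
Choose $m$ such that $G/G_m$ is smooth. The perfect closure of $K_0$ has characteristic $p$ and a pro-$p$ Galois group, so its cohomological dimension is at most $1$. Over such a perfect field, torsors under smooth connected affine groups are trivial (\cite[Theorem~1.9]{St}). Hence $\xi_0/G_m$ has a point over $K_0^{1/p^j}$ for some $j$. Its image under the $j$-th relative Frobenius is a $K_0$-point of $\xi_0/G_{m+j}$. By Lemma~\ref{generic}, $\cB G_r\to\cB G$ is weakly $p$-versal for all $r\ge m+j$.

Let $Y$ be a core of $G$. A weakly $p$-versal scheme remains so for every subgroup. By Lemma~\ref{core}, $Y$ therefore contains a core $Y_r$ of $G_r$, and $Y_r$ contains a core of $G_{r-1}$. Thus $\dim Y_r$ is nondecreasing and bounded. Take $r>m+j$ so large that $\dim Y_r=\dim Y_{r-1}$.

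The scheme $Y_r$ is irreducible and generically smooth. So it has a smooth dense open subscheme $Y'$ which is also open in a core of $G_{r-1}$. As $G_r$ is infinitesimal, $Y'$ is $G_r$-stable. By Lemma~\ref{core}(a), the stack $[Y'/G_{r-1}]$ is weakly $p$-versal over $\cB G_{r-1}$, and hence over $\cB G$.

Apply Corollary~\ref{onto} to $[Y'/G_{r-1}]\to[Y/G]$, and pull back along $\spec k\to\cB G$. We find that the action morphism
\[
G\times^{G_{r-1}}Y'\longrightarrow G\times^{G_r}Y'\longrightarrow Y
\]
is surjective on tangent spaces at some geometric point. After a translation we may assume that this point is the class of $(1,y)$. The first arrow covers $G/G_{r-1}\to G/G_r$, whose differential is zero. So it sends the tangent space at $(1,y)$ into the tangent space of the fiber $Y'$ of $G\times^{G_r}Y'\to G/G_r$. Hence $T_yY=T_yY'$, and $\dim Y\le\dim Y'$.

Since $Y$ is generically smooth, it follows that $Y$ and $Y_r$ have a nonempty open subscheme in common. As $\Lie G_r=\Lie G$, we get $\tau(G_r)=\tau(G)$. The other assertions follow from Theorem~\ref{main}, because $\delta(G_r)=\delta(G)+\dim G$.
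\end{proof}

\begin{corollary}\label{torsion}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p$. Then $\ed_k(G_r;p)=\dim_k\Lie G_r$ for all $r\ge1$ if and only if $p$ is not a torsion prime for $G$. If $p$ is a torsion prime, then $\ed_k(G_r;p)>\dim_k\Lie G_r$ for all large $r$.
\end{corollary}

\begin{proof}
Recall that $p$ is a torsion prime precisely when some $G$-torsor over a $p$-closed extension of $k$ is nontrivial (\cite{Gr}). If there is no such torsor, then $\ed_k(G;p)=0$, and we conclude by \eqref{subgroup} and Theorem~\ref{main}. Otherwise $\ed_k(G;p)\ge2$, since $G$-torsors over fields of transcendence degree at most $1$ over $k$ are trivial (\cite[\S8.6]{BS}). Then Theorem~\ref{frob} applies.
\end{proof}

\begin{example}
Let $k$ be algebraically closed and $G=\PGL_p$. Then $\ed_k(G_r;p)=p^2$ for all large $r$. The lower bound is Corollary~\ref{torsion}. For the upper bound, central simple algebras of degree $p$ over a $p$-closed field are cyclic, so $G$-torsors over such a field come from the subgroup $H=\mmu_p\times\ZZ/p\ZZ$. Hence $G_r$-torsors lift to
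\[
\cB G_r\times_{\cB G}\cB H=[(G/G_r)/H].
\]
On $G/G_r$ the factor $\mmu_p$ acts trivially and $\ZZ/p\ZZ$ acts freely. So this stack is the product of $\cB\mmu_p$ and a variety of dimension $p^2-1$.
\end{example}

Lemma~\ref{lift} does not require the groups to be affine, and for abelian varieties it leads to an exact answer. For comparison, Brosnan proved that a complex abelian variety of dimension $g$ has essential dimension $2g$ (\cite{Br}).

\begin{theorem}\label{abelian}
Let $A$ be a nonzero abelian variety of $p$-rank $f$ over an algebraically closed field $k$ of characteristic $p$. Then $\ed_k(A;p)=\max(1,f)$.
\end{theorem}

\begin{proof}
A finite commutative group scheme over $k$ is, functorially, the product of a diagonalizable group and a unipotent group. In particular $A[p^n]=\mmu_{p^n}^f\times U_n$ with $U_n$ unipotent.

Let $L$ be an extension of $k$. We claim that an isogeny $A''\to A'$ over $k$ is surjective on $\H^1(L,-)$. Indeed, a class in $\H^1(L,A')$ is torsion, so it comes from a finite subgroup scheme $N\subseteq A'$. The map from the inverse image of $N$ onto $N$ is the product of a surjection of diagonalizable groups and a surjection of unipotent groups. The first is surjective on $\H^1(L,-)$ by Kummer theory. So is the second, because $\H^2(L,-)$ vanishes on commutative unipotent groups (\cite[Lemma~3.3]{TV}). Applied to the Frobenius isogeny onto $A'$, the claim shows that every $A'$-torsor over $L$ descends to $L^p$.

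It follows that any chart $(Z,P,\eta,z)$ for an $A'$-torsor can be replaced by one of the same dimension that satisfies \eqref{good} with $q=p$. Namely, after shrinking $Z$, the torsor $P$ descends to $Z'=\spec\cO(Z)^p$, and there is a function $w$ on $Z$ with $dw$ nowhere zero. Use $Z'$, $\eta^p$ and $b=w^p$. The form $db$ vanishes nowhere on $Z'$, and the descended torsor is smooth over $Z'$.

Now let $\xi$ be an $A$-torsor over a $p$-closed field $K$. Its class is killed by some $p^n$ with $n\ge1$, so it comes from $A[p^n]$. Hence $\xi/U_n$ is induced by the $\mmu_{p^n}^f$-torsor with Kummer parameters $t_1,\dots,t_f\in K^*$. Over $E=K((s))$ it has a chart of dimension $\max(1,f)$. For $f>0$ take $Z=\gm^f$, with the torsor induced by the standard $\mmu_{p^n}^f$-torsor, and $z=(t_1s^{p^n},t_2,\dots,t_f)$. For $f=0$ take $Z=\gm$, with the trivial torsor, and $z=s$. In both cases $\eta$ is the first coordinate. The isogeny $A\to A/U_n$ is a composite of isogenies with kernel $\aalpha_p$ or $\ZZ/p\ZZ$. Applying the previous paragraph and Lemma~\ref{lift} at each step, we get a chart of dimension $\max(1,f)$ for $\xi_E$. By \eqref{laurent}, this proves the upper bound.

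For the lower bound, suppose first that $f>0$. Let $M=k((t_1))\cdots((t_f))$, and let $\xi$ be the $A$-torsor induced by the $\mmu_p^f$-torsor with parameters $t_1,\dots,t_f$. Let $M'/M$ be a finite extension of degree prime to $p$, with valuation $v$, valuation ring $\cO$ and value group $\Lambda$. The $v(t_i)$ form a basis of $\Lambda/p\Lambda$.

Suppose that $\xi_{M'}$ descends to a subfield $L$. Replacing the descended class by its $p$-primary component, we may assume that it comes from $\H^1(L,A[p^n])$. Let $\ell_1,\dots,\ell_f\in L^*$ be the parameters of its $\mmu_{p^n}^f$-component. We now have two classes in $\H^1(M',A[p^n])$ that map to $\xi_{M'}$. Their difference is the Kummer class of a point of $A(M')=A(\cO)$, so its $\mmu_{p^n}^f$-component is represented by units. Therefore
\[
v(\ell_i)\in p^{n-1}v(t_i)+p^n\Lambda.
\]
So the $v(\ell_i)$ are linearly independent over $\ZZ$, and $\trdeg_kL\ge f$.

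If $f=0$, then $A$ contains $\aalpha_p$. Let $M=k((t))$, and let $\xi$ be induced by the class of $t^{-1}$ in $\H^1(M,\aalpha_p)=M/M^p$. Take $M'$ and $\cO$ as before. If $\ed_k\xi_{M'}=0$, then $\xi_{M'}$ is trivial. The class of $t^{-1}$ then comes from $(A/\aalpha_p)(M')=(A/\aalpha_p)(\cO)$, so $t^{-1}\in\cO+M'^p$. This is impossible, since the valuation of $t^{-1}$ in $M'$ is negative and prime to $p$.
\end{proof}

\end{document}
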